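# An exceptional-sphere proof of the Ding–Li–Wu vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Li and Wu proved that contact $(+1)$-surgery on a Legendrian link $L_1\cup L_2$ has vanishing contact invariant if the linking number is nonzero and $\nu^+(L_2)=\nu^+(\overline{L_2})=0$. Their proof uses the Manolescu–Ozsváth link surgery formula. We give a short proof from the blow-up formula. Adding one 2-handle to the incoming end of the surgery cobordism creates a sphere of square $-1$. This sphere would turn any one nonzero cobordism map into infinitely many, which is impossible.

## 1. Introduction

Heegaard Floer homology is taken over $\mathbb F=\mathbb Z/2$. We write $c(\xi)\in\widehat{HF}(-Y)$ for the Ozsváth–Szabó invariant of a contact manifold $(Y,\xi)$, and $\overline K$ for the mirror of a knot $K$.

**Theorem 1** (Ding–Li–Wu [DLW1, Theorem 1.1]). *Let $L=L_1\cup L_2$ be a Legendrian link in $(S^3,\xi_{\rm std})$ whose two components have nonzero linking number. Suppose that $\nu^+(L_2)=\nu^+(\overline{L_2})=0$. Then the contact structure $\xi_L$ obtained by contact $(+1)$-surgery along both components has $c(\xi_L)=0$.*

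### Previous work

The proof in [DLW1] first uses Golla's criterion for contact surgery on knots [G] to reduce to $tb(L_2)=-1$. It then expresses the cobordism map in the Manolescu–Ozsváth link surgery complex [MO] and carries out a diagram chase in an associated spectral sequence. Hom's splitting theorem for $CFK^\infty$ [H] extends the argument from unknotted $L_2$ to the general case.

I know of no other proof of Theorem 1. The closest later results are these.

- Ding, Li and Wu [DLW2] give vanishing criteria for knots in rational homology spheres. Their application to $(+1)$-surgery on two-component links quotes Theorem 1 when $L_2$ is unknotted.
- Zhou [Z, Corollary 1.3] proves the analogue for contact homology when $L_2$ is the standard Legendrian unknot.
- Hayden–Mark–Piccirillo [HMP] and Hom–Wan [HWa] use the knot mapping cone to determine when the maps of a knot trace vanish. This covers $tb(L_2)\le -2$. In the essential case $tb(L_2)=-1$, the map for $L_2$ alone is nonzero [HWa, Proposition 2.4].

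### What is new

We give a new proof of Theorem 1 in full, through the following statement about smooth cobordisms. The *trace* of an integrally framed link in $S^3$ is the cobordism obtained by attaching 2-handles to $S^3\times[0,1]$ along the link in $S^3\times\{1\}$.

**Theorem 2.** *Let $W$ be the trace of an integrally framed link in $S^3$. Suppose that some component $K$ has framing $n\ge 0$, has nonzero linking number with another component, and satisfies $d(S^3_1(K))=0$. Then the map $\widehat F_{W,\mathfrak s}$ on $\widehat{HF}$ is zero for every $\mathrm{Spin}^c$ structure $\mathfrak s$ on $W$.*

The proof of Theorem 2 uses only four general properties of cobordism maps from the foundational papers [OS1, OS4], and it computes no Floer complex. Knot Floer homology enters only afterwards, to translate the two hypotheses on $\nu^+$. The link surgery formula, the spectral sequence, the splitting of $CFK^\infty$ and Golla's theorem are not needed.

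Two ideas are borrowed. Producing infinitely many basic classes from the blow-up formula is the argument of Fintushel and Stern [FS] for essential spheres of square zero in closed 4-manifolds. Capping off a surface with the core of a 2-handle is familiar from relative adjunction inequalities [OS2, MMP]. The translation of basic classes in Step 3 below is a geometric counterpart of the telescoping sum in [DLW1].

## 2. Four standard facts

Cobordisms are smooth, compact, connected and oriented, with connected ends. In Sections 2 and 3 they are also simply connected, so $H^2(W)=\operatorname{Hom}(H_2(W),\mathbb Z)$. For $a\in H_2(W)$, define $a^*\in H^2(W)$ by $a^*(x)=a\cdot x$. The set of *basic classes* of $W$ is
$$\mathcal B(W)=\{\,c_1(\mathfrak s)\;:\;\widehat F_{W,\mathfrak s}\neq0\,\}\subset H^2(W).$$
Theorem 2 asserts that $\mathcal B(W)$ is empty.

**(A) Finiteness** [OS4, Theorem 3.3]. The set $\mathcal B(W)$ is finite.

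**(B) Composition** [OS4, Theorem 3.4]. Let $X=V\cup_{S^3}W$, where $V$ ends at $S^3$ and $W$ starts there. Then $H_2(X)=H_2(V)\oplus H_2(W)$ is an orthogonal sum. A $\mathrm{Spin}^c$ structure on $X$ is a pair $(\mathfrak t,\mathfrak s)$ of structures on $V$ and $W$, and its map is $\widehat F_{W,\mathfrak s}\circ\widehat F_{V,\mathfrak t}$. Since $\widehat{HF}(S^3)$ is one-dimensional, this composite is nonzero exactly when both factors are. Thus, in $H^2(X)=H^2(V)\oplus H^2(W)$,
$$\mathcal B(X)=\mathcal B(V)\times\mathcal B(W).$$

**(C) Blow-up** [OS4, Theorem 3.7]. If $E$ is the exceptional class, then
$$\mathcal B(W\#\overline{\mathbb{CP}}{}^2)=\{\,k\pm E^*:k\in\mathcal B(W)\,\}.$$
Any smoothly embedded sphere $E$ of square $-1$ in the interior of a cobordism $X$ can be blown down. Hence every $m\in\mathcal B(X)$ satisfies
$$m(E)=\pm1\qquad\text{and}\qquad m+2\,m(E)\,E^*\in\mathcal B(X).\tag{1}$$
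The second assertion just changes the sign in $m=k\pm E^*$.

For (A)–(C) in the hat version, see also the proof of [LS, Proposition 2.1].

**(D) Negative definite cobordisms** [OS1, proof of Theorem 9.6; OS4, Theorem 7.1]. Let $V$ be a simply connected, negative definite cobordism between integer homology spheres. For every $\mathfrak t$, the map $F^\infty_{V,\mathfrak t}$ is an isomorphism. The maps of $(V,\mathfrak t)$ shift degree by
$$\tfrac14\big(c_1(\mathfrak t)^2-2\chi(V)-3\operatorname{sign}(V)\big).$$

We grade $HF^-$ so that $1\in HF^-(S^3)=\mathbb F[U]$ has degree $0$. The correction term $d(Y)$ of a homology sphere is then the largest degree of a homogeneous element of $HF^-(Y)$ with nonzero image in $HF^\infty(Y)$. Setting $U=0$ on chains gives a map $\rho\colon HF^-\to\widehat{HF}$. It commutes with cobordism maps, and $\rho(1)$ generates $\widehat{HF}(S^3)$.

## 3. Proof of Theorem 2

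Add $n$ meridians of $K$ with framing $-1$ to the link, and lower the framing of $K$ to $0$. This Kirby move replaces $W$ by $W\#n\overline{\mathbb{CP}}{}^2$. It preserves the hypotheses and, by (C), does not change whether a basic class exists. So we may assume that $n=0$.

Let $a\in H_2(W)$ be the class of the core of the handle on $K$, closed up by a Seifert surface. The intersection form of $W$ is the linking matrix, so
$$a\cdot a=0\qquad\text{and}\qquad a^*\neq0.$$
The second statement is our only use of the linking hypothesis.

**Step 1: an auxiliary cobordism.** Let $V$ be the trace of $(+1)$-surgery on $K$ alone, with its orientation reversed. Its boundary is $-S^3_1(K)\sqcup S^3$, and we regard it as a cobordism from $S^3_1(K)$ to $S^3$. Its second homology is generated by a class $e$ with $e\cdot e=-1$. We claim that
$$e^*,\,-e^*\in\mathcal B(V).\tag{2}$$

Both classes are characteristic. Let $\mathfrak t$ be a $\mathrm{Spin}^c$ structure whose first Chern class is either of them. By (D), its maps shift degree by $(-1-2+3)/4=0$.

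Since $d(S^3_1(K))=0$, there is an element $x\in HF^-(S^3_1(K))$ of degree $0$ with nonzero image in $HF^\infty$. By (D), the element $F^-_{V,\mathfrak t}(x)\in\mathbb F[U]$ is nonzero. It has degree $0$, so it equals $1$. Therefore $\widehat F_{V,\mathfrak t}(\rho(x))=\rho(1)\neq0$, which proves (2).

**Step 2: the sphere.** Put $X=V\cup_{S^3}W$. The knot $K$ in the middle $S^3$ bounds a disc on each side, namely the core of the corresponding 2-handle extended through the collar. These two discs form a smoothly embedded sphere $E\subset X$. Adding and subtracting a Seifert surface of $K$ gives, for a suitable choice of the sign of $e$,
$$E=e+a,\qquad\text{so}\qquad E\cdot E=-1+0=-1.$$

**Step 3: translating a basic class.** Suppose that $k\in\mathcal B(W)$. By (B) and (2), both $e^*+k$ and $-e^*+k$ lie in $\mathcal B(X)$. Their values on $E$ are $k(a)-1$ and $k(a)+1$. By (1), both values lie in $\{1,-1\}$, so $k(a)=0$.

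Now apply (1) to $m=-e^*+k$, for which $m(E)=1$:
$$m+2E^*=e^*+(k+2a^*)\in\mathcal B(X).$$
By (B), it follows that $k+2a^*\in\mathcal B(W)$.

Repeating the argument gives $k+2ja^*\in\mathcal B(W)$ for all $j\ge0$. These classes are distinct, since $a^*\ne0$ and $H^2(W)$ is torsion-free. This contradicts (A), so $\mathcal B(W)$ is empty. $\qquad\blacksquare$

## 4. Proof of Theorem 1

We use the following standard results.

**(i)** If $(Y',\xi')$ is obtained from $(Y,\xi)$ by contact $(+1)$-surgery on a Legendrian knot, with surgery cobordism $Z$, then $c(\xi')=\sum_{\mathfrak s}\widehat F_{-Z,\mathfrak s}(c(\xi))$. See [OS3] and [LS, Theorem 2.2].

**(ii)** Every Legendrian knot $J$ in $(S^3,\xi_{\rm std})$ satisfies $tb(J)\le2\tau(J)-1\le 2\nu^+(J)-1$. See [P, Theorem 1] and [HWu, Proposition 2.3].

**(iii)** For every knot $K\subset S^3$, we have $\nu^+(K)=0$ if and only if $V_0(K)=0$ [HWu, Proposition 2.3]. Moreover, $d(S^3_1(K))=-2V_0(K)$ [NW, Proposition 1.6].

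Let $W$ be the cobordism of contact $(+1)$-surgery on $L$, with its orientation reversed. It is the trace of the mirror link $\overline{L_1}\cup\overline{L_2}$ with framings $-tb(L_i)-1$. Applying (i) to each component in turn and using the composition law gives
$$c(\xi_L)=\sum_{\mathfrak s}\widehat F_{W,\mathfrak s}\big(c(\xi_{\rm std})\big).$$

Take $K=\overline{L_2}$. Since $\nu^+(L_2)=0$, (ii) shows that its framing $-tb(L_2)-1$ is nonnegative. Since $\nu^+(K)=0$, (iii) gives $d(S^3_1(K))=0$. Its linking number with $\overline{L_1}$ is nonzero. By Theorem 2, every term of the sum vanishes. $\qquad\blacksquare$

## 5. Remarks

1. The hypothesis $\nu^+(L_2)=0$ was used only to obtain $tb(L_2)\le-1$, and the number of components played no role. So the proof applies to any Legendrian link with a component $J$ that satisfies $tb(J)\le-1$ and $\nu^+(\overline J)=0$ and has nonzero linking number with another component.

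2. Facts (ii) and (iii) concern a single knot and only translate the hypotheses. The diagram chase in [DLW1] is carried out for $L_2$ an unknot with $tb=-1$. In that case neither fact is needed here, and $V$ is a twice-punctured $\overline{\mathbb{CP}}{}^2$, so (2) is itself an instance of (C).
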